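# Stress concentration between two nearly touching cavities: sharp rate and asymptotics without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear elasticity in a body with two smooth convex traction-free cavities at distance $\varepsilon$. The dimension $n\ge3$ and the constant elasticity tensor are arbitrary, and no symmetry is assumed. We determine the sharp blow-up rate of the stress and its leading asymptotic term throughout the neck. The rate is governed by a degenerate shallow-shell system. We prove that it is always a negative power of $\varepsilon$, possibly with a logarithmic factor. It is attained by every load outside a proper closed subspace. For two spheres of arbitrary radii in an isotropic three-dimensional solid we compute the exponent. If the radii differ, the displacement itself blows up, and its gradient exceeds the stress by a factor $\varepsilon^{-1/2}$.

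## 1. Introduction

### 1.1 The problem

Let $n\ge3$, $d=n-1$ and $x=(x',x_n)$. Greek indices run from $1$ to $d$. Let $\mathbf C$ be a symmetric positive definite linear map on symmetric $n\times n$ matrices, and let $e(u)$ be the symmetric gradient.

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. Let $D_\pm\Subset\Omega$ be convex open sets with $C^\infty$ boundaries, lying in $\{\pm x_n>0\}$ and touching at the origin. Near the origin their boundaries are graphs
$$x_n=f_\pm(x')=q_\pm(x')+O(|x'|^3),$$
where $q_\pm$ are quadratic forms. Put
$$h=q_+-q_-,\qquad q=\tfrac12(q_++q_-),\qquad K=D^2q .$$
We assume that $h$ is positive definite.

Translate $D_\pm$ by $\pm\frac\varepsilon2e_n$ and remove their closures from $\Omega$ to obtain $\Omega_\varepsilon$. For $\varphi\in H^{1/2}(\partial\Omega;\mathbb R^n)$, let $u_\varepsilon$ solve
$$\operatorname{div}\mathbf Ce(u_\varepsilon)=0\ \text{ in }\Omega_\varepsilon,\qquad u_\varepsilon=\varphi\ \text{ on }\partial\Omega,$$
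with zero traction on both cavities. For a small fixed $R_0$, the neck and its natural length scale are
$$N_\varepsilon=\{f_--\tfrac\varepsilon2<x_n<f_++\tfrac\varepsilon2,\ |x'|<R_0\},\qquad \rho=(\varepsilon+|x'|^2)^{1/2}.$$
For $G\subset\mathbb R^n$ and $\omega\subset\mathbb R^d$ we write $G(\omega)=G\cap\{x'\in\omega\}$. We denote by $B_r$ the ball in $\mathbb R^d$, and set $A_r=\{r<|x'|<2r\}$.

### 1.2 Previous results

The subject grew out of the study of damage in elastic composites [2]. The gradient stays bounded for inclusions of finite nonzero stiffness [14]. For rigid inclusions see [3].

The scalar analogue of a cavity is an insulator. Dong, Li and Yang found the optimal exponent for balls [7]. For general convex insulators they characterized it by an eigenvalue problem on $\mathbb S^{n-2}$ [8]. Li and Zhao [13] proved the endpoint estimate, with sharpness for $n=3$ and for a class of inclusions when $n\ge4$. Earlier scalar asymptotic analysis is in [4, 16]. The survey [9, §3.1] names two remaining problems: a precise asymptotic formula for the gradient, and the extension to the Lamé system. The three-dimensional elastic problem was already posed in [5, §6].

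In elasticity, Lim and Yu [15] treated two circular holes in the plane. The best result for $n\ge3$ is due to Li and Zhang [12]. They take $n=3$, an isotropic material with Poisson ratio $\nu$, and cavities of revolution that are **mirror images of each other**. They prove $|\nabla u_\varepsilon|\le C\rho^{t-2}$, where
$$t=\min\Big\{\sqrt{2-2\nu},\ \sqrt{7-\nu-\sqrt{\nu^2-30\nu+33}}\Big\},\tag{1.1}$$
and they construct a load for which the strain attains this rate.

In [12], mirror symmetry decouples stretching from bending, and rotational symmetry reduces the limit equations to ODEs. We use neither symmetry, and we address both problems of [9].

### 1.3 The shell system

For a symmetric $d\times d$ matrix $E$, let $\hat E$ minimize $\mathbf Ce:e$ among symmetric $n\times n$ matrices $e$ with tangential block $E$. The minimizer is characterized by $(\mathbf C\hat E)_{in}=0$ for all $i$. Write the minimum as $Q(E)=\mathbf AE:E$. Then $\mathbf AE$ is the tangential block of $\mathbf C\hat E$.

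A *Kirchhoff–Love (KL) field* is a vector field $Z$ with $e_{in}(Z)=0$ for all $i$. It can be written as
$$Z=\big(v-(x_n-q)\nabla w-w\nabla q,\ w\big),\qquad v=v(x')\in\mathbb R^d,\quad w=w(x')\in\mathbb R .$$
We call $w$ its *deflection*. The tangential block of its strain is
$$E(Z)=\Gamma-(x_n-q)D^2w,\qquad \Gamma=e(v)-wK .$$
Rigid motions are exactly the KL fields with $E(Z)=0$.

Let $G_\varepsilon=\{q_--\frac\varepsilon2<x_n<q_++\frac\varepsilon2\}$. The Euler–Lagrange equations of $\int_{G_\varepsilon}Q(E(Z))$ form a shallow-shell system (compare [6]):
$$\operatorname{div}\big((\varepsilon+h)\mathbf A\Gamma\big)=0,\qquad \tfrac1{12}\operatorname{div}\operatorname{div}\big((\varepsilon+h)^3\mathbf AD^2w\big)-(\varepsilon+h)K:\mathbf A\Gamma=0.\tag{$\mathrm S_\varepsilon$}$$

Say that $E$ has *degree* $\sigma$ if $E(\lambda x',\lambda^2x_n)=\lambda^\sigma E(x)$ for all $\lambda>0$. A complex number $\sigma$ with $\operatorname{Re}\sigma>-\frac{n+1}2$ is an *exponent* if $(\mathrm S_0)$ has a solution on $\mathbb R^d\setminus\{0\}$ whose strain is nonzero and has degree $\sigma$. This is an eigenvalue problem on $\mathbb S^{n-2}$ that depends only on $\mathbf C$ and $q_\pm$. We define three objects from it.

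- $s$ is the least real part of an exponent.
- $m$ is the largest integer for which $(\mathrm S_0)$ has a solution with strain $\sum_{j=0}^m(\log|x'|)^jE_j$, where $E_m\ne0$ and all $E_j$ have the same degree $\sigma$, with $\operatorname{Re}\sigma=s$.
- $\mathcal X$ is the real space, modulo rigid motions, spanned by the real and imaginary parts of the solutions whose strains occur as such top coefficients $E_m$.

If $m=0$, then $\mathcal X$ is simply the span of the most singular homogeneous solutions of locally finite energy.

### 1.4 Results

**Theorem 1 (the exponent is always negative).** For all $n\ge3$, $\mathbf C$ and $q_\pm$ as above, $s$ and $m$ are well defined, $0<\dim\mathcal X<\infty$, and
$$-\tfrac{n+1}2<s<0 .$$

**Theorem 2 (sharp rate and asymptotics).** There are $r_*,C>0$ such that the following hold for $0<\varepsilon<r_*^2$ and $x\in N_\varepsilon(B_{r_*})$.

**(a)** We have
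$$|e(u_\varepsilon)|+|u_\varepsilon|+\rho|\nabla u_\varepsilon|\le C\|\varphi\|_{H^{1/2}}\,\rho^s|\log\rho|^m .$$

**(b)** For each $Z\in\mathcal X$ there is a solution $Z^\varepsilon$ of $(\mathrm S_\varepsilon)$ on $\mathbb R^d$, unique modulo rigid motions, such that for some $\delta'>0$,
$$E(Z^\varepsilon)-E(Z)=O(|x'|^{s-\delta'})\quad\text{in }G_0\text{ as }|x'|\to\infty .$$
There is a bounded linear **surjection** $\Lambda:H^{1/2}(\partial\Omega;\mathbb R^n)\to\mathcal X$ such that, for each $\varphi$,
$$e(u_\varepsilon)(x)=|\log\rho|^m\Big(\hat E\big((\Lambda\varphi)^\varepsilon\big)(x)+o(\rho^s)\Big)\tag{1.2}$$
as $\rho\to0$, uniformly in $\varepsilon$ and $x$.

**(c)** If $\Lambda\varphi\ne0$, then as $\varepsilon\to0$, with norms taken on $N_\varepsilon(B_{r_*})$,
$$\|e(u_\varepsilon)\|_\infty\asymp\varepsilon^{s/2}|\log\varepsilon|^m .$$
If the deflection of $\Lambda\varphi$ is not affine, then also
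$$\|u_\varepsilon\|_\infty\asymp\varepsilon^{s/2}|\log\varepsilon|^m,\qquad \|\nabla u_\varepsilon\|_\infty\asymp\varepsilon^{(s-1)/2}|\log\varepsilon|^m .$$

**Theorem 3 (two arbitrary spheres).** Let $n=3$ and let $\mathbf C$ be isotropic with Poisson ratio $\nu\in(-1,\frac12)$. Let $q_\pm=\pm|x'|^2/(2R_\pm)$ and $\kappa=(R_--R_+)/(R_-+R_+)$. Put
$$z_0=6-4\nu-2\sqrt{(2-\nu)^2-3\kappa^2(1-\nu^2)} .$$
Let $z_2$ be the least positive root of
$$\big(z^2-(14-2\nu)z+16(1+\nu)\big)\big(z^2-(22-6\nu)z+144(1-\nu)\big)+12\kappa^2(1-\nu^2)z(z-16).$$
Then $m=0$ and $s=t_*-2$, where $t_*=\sqrt{\min\{z_0,z_2\}}\in(0,\frac32)$. If $R_+\ne R_-$ and $\Lambda\varphi\neq0$, then
$$\|e(u_\varepsilon)\|_\infty\asymp\|u_\varepsilon\|_\infty\asymp\varepsilon^{(t_*-2)/2},\qquad\|\nabla u_\varepsilon\|_\infty\asymp\varepsilon^{(t_*-3)/2}.$$

At $\kappa=0$ the number $t_*$ agrees with (1.1), but the gradient exponent jumps by $\frac12$ as soon as the radii differ. For example, take $\nu=0.3$. For equal spheres, the stress and the gradient both grow like $\varepsilon^{-0.408}$ by [12]. For radii in ratio $3:1$, the stress grows like $\varepsilon^{-0.349}$ and the gradient like $\varepsilon^{-0.849}$ (exponents rounded).

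Section 8 gives the corresponding asymptotic formula for the insulated conductivity problem. We do not decide whether $m>0$ or nonreal leading exponents actually occur. Nor do we decide whether a particular prescribed load lies in $\ker\Lambda$.

## 2. The dilation semigroup

We measure $n\times n$ strains in the inner product defined by $\mathbf C$, so that $|\hat E|^2=Q(E)$. We use Korn's inequality in the form
$$\inf_{R\text{ rigid}}\|U-R\|_{H^1(G)}\le C\|e(U)\|_{L^2(G)} .$$
The constant is uniform over uniformly bi-Lipschitz images of a fixed bounded Lipschitz domain, since these are uniformly John domains [1]. One may take $R=0$ if $U$ vanishes on a ball of fixed size in $G$, or on a fixed part of the boundary.

For a vector field $U=(U',U_n)$ and a function $\chi(x')$, define
$$S_rU(y)=\big(r^{-1}U',U_n\big)(ry',r^2y_n),\qquad \chi*U=(\chi U'-x_nU_n\nabla\chi,\ \chi U_n).$$
Direct computation gives
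$$e_{nn}(\chi*U)=\chi e_{nn}(U),\qquad e_{\alpha n}(\chi*U)=\chi e_{\alpha n}(U)-\tfrac12x_n\partial_\alpha\chi\,e_{nn}(U).\tag{2.1}$$
Both operations preserve KL fields. Moreover $E(S_rZ)(y)=E(Z)(ry',r^2y_n)$, and $S_r$ maps solutions of $(\mathrm S_\varepsilon)$ to solutions of $(\mathrm S_{\varepsilon/r^2})$.

Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$, and put $\chi_r=\chi(\cdot/r)$. Then $S_r(\chi_r*U)=\chi*S_rU$.

For KL fields let
$$\langle Z,\Phi\rangle_\omega=\int_{G_0(\omega)}\mathbf AE(Z):E(\Phi),$$
with seminorm $\|\cdot\|_\omega$. We omit $\omega$ when it is $B_1$. The annulus $A_1$ is connected because $d\ge2$. By Korn's inequality on $G_0(A_1)$ and scaling, there is a rigid $R$ such that
$$\|\chi_r*(Z-R)\|_{A_r}\le C\|Z\|_{A_r}.\tag{2.2}$$
Put $Z^{[r]}=Z-\chi_r*(Z-R)$. This field is rigid over $B_r$ and equals $Z$ outside $B_{2r}$. If $Z$ has finite energy, then $Z^{[r]}\to Z$ in energy as $r\to0$. Also $\|\chi_r*R\|=O(r^{(n-1)/2})$ for each fixed rigid $R$.

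Let $\mathcal E$ be the Hilbert space of finite-energy KL fields over $B_1\setminus\{0\}$, modulo rigid motions. Let $\mathcal E_0$ be the closure of the fields that vanish near $\partial B_1$. By the preceding paragraph, smooth fields supported over $B_1\setminus\{0\}$ are dense in $\mathcal E_0$. Hence
$$H:=\mathcal E_0^\perp$$
is the space of finite-energy solutions of $(\mathrm S_0)$ in $B_1\setminus\{0\}$.

Where $\varepsilon+h>0$, the system $(\mathrm S_\varepsilon)$ consists of a strongly elliptic second-order system for $v$ and an elliptic fourth-order equation for $w$, coupled through lower-order terms. So the usual interior estimates hold there.

Testing $Z\in H$ with $\chi_r*(Z-R)$ gives $\|Z\|_{B_r}\le C\|Z\|_{A_r}$ for $r\le\frac12$. Thus $\|S_rZ\|\le C_r\|Z\|_{A_{r/2}}$. By interior regularity, $S_r:H\to H$ is compact for $r<1$. The operators $S_{e^{-\tau}}$, $\tau\ge0$, form a strongly continuous semigroup on $H$.

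We use the spectral theorem for compact semigroups [10, Corollary V.3.2]. Every right half-plane contains only finitely many spectral points of the generator, all of them eigenvalues of finite algebraic multiplicity. On the complement of their generalized eigenspaces, the growth bound is given by the remaining spectrum.

The identity $S_rZ=r^\sigma Z$ in $H$ says that $E(Z)$ has degree $\sigma$, and finite energy then means $\operatorname{Re}\sigma>-\frac{n+1}2$. Likewise, generalized eigenvectors are exactly the power-logarithmic solutions of §1.3. They extend to $\mathbb R^d\setminus\{0\}$ by scaling.

Section 3 shows that a negative exponent exists. Theorem 1 then follows, and we obtain an invariant splitting $H=H_1\oplus H_2$. Here $H_1$ is the finite-dimensional spectral subspace for $\operatorname{Re}\sigma=s$, and for some $s'>s$,
$$\|S_r|_{H_1}\|\le Cr^s(1+|\log r|)^m\quad(r>0),\qquad\|S_r|_{H_2}\|\le Cr^{s'}\quad(r\le1).\tag{2.3}$$

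On $H_1$ write $S_r=\exp(A\log r)$, and let $\mathcal N$ be the nilpotent part of $A$. The map $\Pi=(-\mathcal N)^m/m!$ sends $H_1$ onto $\mathcal X$, and
$$S_rZ=|\log r|^m\big(S_r\Pi Z+o(r^s)\big)\qquad(Z\in H_1,\ r\to0).\tag{2.4}$$
On $\mathcal X$, the group $r^{-s}S_r$ is diagonalizable over $\mathbb C$ with unimodular eigenvalues. It is therefore bounded, and it tends to the identity along suitable sequences $r\to0$ and $r\to\infty$.

## 3. Existence of a negative exponent

The eigenvalue problem defining the exponents is not symmetric. We show that the Fourier transform makes it symmetric for real $\sigma$.

A linear change of $x'$, with $Z'$ transformed as a covector, reduces us to $h=|x'|^2$. This changes $\mathbf A$ and $K$, but $\mathbf A$ stays positive definite.

Let $\mathbf a:\mathbb S^{d-1}\to\mathbb R^d$ be smooth and odd, and let $b:\mathbb S^{d-1}\to\mathbb R$ be smooth and even. For $-d<\sigma<0$ define tempered distributions by
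$$\mathcal Fv=-i\ \mathrm{p.v.}\,|\xi|^{-d-\sigma-1}\mathbf a(\theta),\qquad \mathcal Fw=|\xi|^{-d-\sigma}b(\theta),\qquad\theta=\xi/|\xi| .$$
The principal value exists because $\mathbf a$ is odd and $\sigma<0$. By [11, Theorems 7.1.16 and 7.1.18], $v$ and $w$ are smooth away from $0$ and homogeneous of degrees $\sigma+1$ and $\sigma$. The field $v$ is odd and $w$ is even.

Both degrees exceed $-d$, so neither distribution is supported at $0$ unless it vanishes. If the corresponding KL field were rigid, then $w$ would be affine of negative degree, hence zero. Then $v$ would be affine, odd and of degree less than $1$, hence zero. So $E(Z)\ne0$ whenever $(\mathbf a,b)\ne0$.

Put $t=\sigma+\frac{d+2}2$ and $L^2=-\Delta_{\mathbb S^{d-1}}+\frac{(d-2)^2}4$. For any function $\Psi$ on the sphere,
$$-\Delta_\xi(|\xi|^p\Psi)=|\xi|^{p-2}\big(L^2-(p+\tfrac{d-2}2)^2\big)\Psi .$$
Let $\odot$ denote the symmetrized tensor product, and set
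$$\Psi=\theta\odot\mathbf a-bK,\qquad\mathcal P_t=(L^2-(t-2)^2)(L^2-t^2)(L^2-(t+2)^2).$$
Then $\mathcal F\Gamma=|\xi|^{-d-\sigma}\Psi$, and multiplication by $h$ becomes $-\Delta_\xi$. On $\xi\neq0$, the Fourier transform of $(\mathrm S_0)$ therefore reads
$$\big(\mathbf A(L^2-t^2)\Psi\big)\theta=0,\qquad\tfrac1{12}\,\theta\otimes\theta:\mathbf A\mathcal P_t(b\,\theta\otimes\theta)-K:\mathbf A(L^2-t^2)\Psi=0.\tag{3.1}$$
These are the Euler–Lagrange equations of the symmetric form
$$\mathfrak q_t(\mathbf a,b)=\int_{\mathbb S^{d-1}}\mathbf A(L^2-t^2)\Psi:\Psi+\tfrac1{12}\mathbf A\mathcal P_t(b\,\theta\otimes\theta):(b\,\theta\otimes\theta)$$
on $H^1_{\rm odd}\times H^3_{\rm even}$.

Since $|\theta\odot\mathbf a|^2\ge|\mathbf a|^2/2$, this form satisfies Gårding's inequality. Its eigenvalues relative to $\int(|\mathbf a|^2+b^2)$, denoted $\lambda_1(t)\le\lambda_2(t)\le\cdots$, are continuous in $t$ by the min–max principle. Its null vectors are smooth by elliptic regularity.

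For a null vector, the two left sides of $(\mathrm S_0)$ have Fourier transforms supported at $0$, so they are polynomials. The first is odd and homogeneous of degree $\sigma+1<1$, so it vanishes. The second is even and homogeneous of degree $\sigma+2<2$. It vanishes unless $\sigma=-2$, in which case it is a constant.

We now compare two values of $t$.

*At $t=0$.* Here $\mathcal P_0=L^2(L^2-4)^2\ge0$, so $\lambda_1(0)\ge0$.

*At $t_1=\frac{d+2}2$, which corresponds to $\sigma=0$.* Take $b=0$ and $\mathbf a=B\theta$ with $B$ symmetric. Then $\Psi$ equals $B/d$ plus a spherical harmonic of degree two. The operator $L^2-t_1^2$ annihilates harmonics of degree two and equals $-2d$ on constants. Hence
$$\mathfrak q_{t_1}(B\theta,0)=-\tfrac2d|\mathbb S^{d-1}|\,Q(B).$$
Symmetric matrices form a space of dimension at least three, so $\lambda_2(t_1)<0$.

**The case $d=2$.** Suppose $\mathfrak q_0(\mathbf a,b)=0$. Then $\Psi$ is constant, and $b\,\theta\otimes\theta$ has only the angular frequencies $0,\pm2$. Its trace-free part shows that the same holds for $e^{\pm2i\vartheta}b$, where $\vartheta$ is the polar angle. So $b$ is constant. Then $\theta\odot\mathbf a$ is a constant matrix whose quadratic form vanishes at every $\theta^\perp$, so $\mathbf a=0$.

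Thus the kernel of $\mathfrak q_0$ has dimension at most one, and $\lambda_2(0)>0$. Consequently $\lambda_2(t)=0$ for some $t\in(0,2)$. This gives an exponent $\sigma\in(-2,0)$.

**The case $d\ge3$.** Both $\lambda_1$ and $\lambda_2$ vanish somewhere in $[0,t_1)$, and $-d<\sigma<0$ on this interval. A zero with $\sigma\ne-2$ gives a solution of $(\mathrm S_0)$. Otherwise both eigenvalues vanish at $\sigma=-2$. The kernel then has dimension at least two, so some nonzero null vector makes the constant vanish.

It remains to exclude a solution with $t=0$, that is, $\sigma=-\frac{n+1}2$. For such a solution, $\|Z\|_{A_r}>0$ and $\|\chi_r*Z\|_{A_r}$ are independent of $r$. Testing with $(\chi_r-\chi_1)*Z$ bounds $\|Z\|^2_{B_r\setminus B_2}$ independently of $r$. But this quantity grows like $\log r$, a contradiction.

This proves Theorem 1. ∎

## 4. Regularity uniform in the thickness

From now on we allow $\varepsilon=0$. We call $u$ a *solution over $\omega$* if:

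- $u$ is $H^1$ on $N_\varepsilon(\omega)$, away from $x'=0$ when $\varepsilon=0$, and $e(u)\in L^2(N_\varepsilon(\omega))$;
- $\int\mathbf Ce(u):e(\Phi)=0$ for all $\Phi$ of the same class that vanish for $x'$ near $\partial\omega$.

The field $U=S_ru$ is defined on
$$N^r=\{f^r_-<y_n<f^r_+\},\qquad f_\pm^r(y')=r^{-2}\big(f_\pm(ry')\pm\tfrac\varepsilon2\big).$$
We have $e(u)(ry',r^2y_n)=e^r(U)(y)$, where, as usual in plate theory,
$$e^r_{\alpha\beta}=e_{\alpha\beta},\qquad e^r_{\alpha n}=r^{-1}e_{\alpha n},\qquad e^r_{nn}=r^{-2}e_{nn}.$$
The *mid-surface field* of $U$ is the unique KL field that equals $U$ on $y_n=\frac12(f_+^r+f_-^r)$. This construction commutes with rescaling.

**Lemma 1.** Let $\omega'\Subset\omega$ be either fixed annuli centered at $0$, with $\varepsilon\le r^2$, or fixed balls centered at $0$, with $\varepsilon=r^2$. Fix $k$ and let $r$ be small. Let $u$ be a solution over $r\omega$ with $\|e^r(U)\|_{L^2(N^r(\omega))}\le1$, and let $Z$ be the mid-surface field of $U$. Then there is a rigid $R$ such that, on $N^r(\omega')$,
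$$\|U-R\|_{C^k}+\|e^r(U)\|_{C^k}\le C,\qquad\|U-Z\|_{C^k}+\|e^r(U)-\hat E(Z)\|_{C^0}\le Cr .$$

*Proof.* On $\omega$, the functions $f_\pm^r$ are uniformly smooth and $f_+^r-f_-^r\ge c>0$. So the Korn and Sobolev constants are uniform. For fixed $r$, the field $U$ is smooth up to both faces.

Put $\mathcal JU=(e^r(U),\nabla U,U)$. Consider more generally smooth $U$ and $F$ satisfying
$$\int\mathbf Ce^r(U):e^r(\Phi)=\int F\cdot\mathcal J\Phi\tag{4.1}$$
for all $\Phi$ vanishing near the lateral boundary. We prove by induction on $k$, for all $\omega'\Subset\omega$, that
$$\|\mathcal JU\|_{H^k(N^r(\omega'))}\le C\big(\|\mathcal JU\|_{L^2(N^r(\omega))}+\|F\|_{H^k(N^r(\omega))}\big).\tag{4.2}$$
The case $k=0$ is trivial. Assume (4.2) for $k$.

*Tangential derivatives.* Let $X=X_\gamma=\zeta(y')(\partial_\gamma+b\,\partial_n)$. Here $\zeta\in C_c^\infty(\omega)$ equals $1$ on $\omega'$, and $b$ is affine in $y_n$ with $b=\partial_\gamma f^r_\pm$ on the faces. Thus $X$ is tangent to both faces. Write $X=X^l\partial_l$ with $X^n=b_0(y')+y_nb_1(y')$, and define a corrected Lie derivative by
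$$(\mathcal DU)_i=XU_i+U_l\,\partial_iX^l-2y_nU_n\,\partial_ib_1 .$$
With $e=e(U)$, one computes
$$e_{nn}(\mathcal DU)=Xe_{nn}+2b_1e_{nn},$$
$$e_{\alpha n}(\mathcal DU)=Xe_{\alpha n}+b_1e_{\alpha n}+e_{ln}\partial_\alpha X^l-y_n\partial_\alpha b_1\,e_{nn}.$$
These formulas respect the weights in $e^r$. Therefore
$$\mathcal J(\mathcal DU)=X\mathcal JU+\mathcal B\mathcal JU,\tag{4.3}$$
where $\mathcal B$ denotes any matrix that is supported over $\operatorname{supp}\zeta$ and is smooth uniformly in $r$.

Use (4.3) for both $U$ and $\Phi$, and integrate by parts along $X$. There are no boundary terms, so
$$\int\mathbf Ce^r(\mathcal DU):e^r(\Phi)=-\int\mathbf Ce^r(U):e^r(\mathcal D\Phi)+\int\mathcal B\mathcal JU\cdot\mathcal J\Phi .$$
Apply (4.1) to $\mathcal D\Phi$ and integrate by parts once more. This shows that $\mathcal DU$ satisfies (4.1) with
$$F'=XF+\mathcal BF+\mathcal B\mathcal JU .$$
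Testing with $\mathcal DU$ and using Korn's inequality gives $\|\mathcal J\mathcal DU\|_{L^2}\le C\|F'\|_{L^2}$.

Apply the induction hypothesis first to $U$ over $\operatorname{supp}\zeta$, and then to $\mathcal DU$. This bounds $\|X\mathcal JU\|_{H^k(N^r(\omega'))}$ by the right side of (4.2) with $k+1$ in place of $k$.

*The normal derivative.* Let $\Sigma=\mathbf Ce^r(U)$. Equation (4.1) gives
$$\partial_n\Sigma_{in}=-r\,\partial_\alpha\Sigma_{i\alpha}+(\text{a bounded linear combination of }F\text{ and }\nabla F).\tag{4.4}$$
Over $\omega'$ we also have
$$\partial_n^2U_n=r^2\partial_ne^r_{nn},\qquad\partial_n^2U_\alpha=2r\partial_ne^r_{\alpha n}-r^2\partial_\alpha e^r_{nn},\qquad\partial_n\partial_\gamma U=X_\gamma\partial_nU-b\,\partial_n^2U .$$
The matrix $e^r(U)$ is a fixed linear function of its tangential block and of the entries $\Sigma_{in}$. Hence, with all norms on $N^r(\omega')$,
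$$\|\nabla\mathcal JU\|_{H^k}\le C\Big(\sum_\gamma\|X_\gamma\mathcal JU\|_{H^k}+\|\mathcal JU\|_{H^k}+\|F\|_{H^{k+1}}\Big)+Cr\|\nabla\mathcal JU\|_{H^k}.$$
For small $r$ the last term is absorbed, which proves (4.2). Taking $F=0$, the first estimate of the lemma follows from Korn's inequality and Sobolev embedding.

For the second estimate, $V=U-Z$ vanishes on the mid-surface and satisfies
$$\partial_nV_n=r^2e^r_{nn}(U),\qquad\partial_nV_\alpha=2re^r_{\alpha n}(U)-\partial_\alpha V_n .$$
So $V=O(r)$ in $C^k$. On the faces, $\Sigma_{in}=r\,\partial_\alpha f^r_\pm\,\Sigma_{i\alpha}$. Together with (4.4), this gives $\Sigma_{in}=O(r)$. Hence $e^r(U)-\hat E(Z)=O(r)$. ∎

## 5. Comparison with the semigroup

Fix $r_*$ small. Let $u$ be a solution over $B_{2r}$, where $\sqrt\varepsilon\le r\le r_*$, and put
$$M(r)=r^{-(n+1)/2}\|e(u)\|_{L^2(N_\varepsilon(B_r))}=\|e^r(U)\|_{L^2(N^r(B_1))}.$$

Test the equation with $\chi*(U-R)$, and use (2.1) and Korn's inequality over $A_1$. This shows that the energy of $u$ over $B_r$ is at most $C$ times its energy over $A_r$. Widman's hole-filling argument then gives $\beta\in(0,\frac12]$ such that
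$$\|e(u)\|_{L^2(N_\varepsilon(B_{\lambda r}))}\le C\lambda^\beta\|e(u)\|_{L^2(N_\varepsilon(B_r))}\qquad(\sqrt\varepsilon/r\le\lambda\le1).\tag{5.1}$$

Let $Z$ be the mid-surface field of $U=S_ru$. Define $Y(r)\in H$ as the orthogonal projection onto $H$ of any element of $\mathcal E$ that equals $Z$ near $\partial B_1$. Two such elements differ by an element of $\mathcal E_0$, so $Y(r)$ is well defined and linear in $u$.

**Lemma 2.** With $\delta=\beta/3$ and $\eta(r)=(r+\varepsilon/r^2)^\delta$,
$$\big\|\mathbf 1_{N^r}e^r(U)-\mathbf 1_{G_0}\hat E(Y(r))\big\|_{L^2(|y'|<1)}\le C\eta(r)M(2r).$$

*Proof.* Normalize $M(2r)=1$ and let $\lambda=(r+\varepsilon/r^2)^{1/3}$. Lemma 1 gives $\|Y(r)\|\le\|Z^{[1/4]}\|\le C$, so we may assume $\lambda<\frac18$. Note that $\lambda r\ge\sqrt\varepsilon$.

For $\lambda\le\tau\le1$ put
$$p(\tau)^2=\tau^{-n-1}\int_{N^r(\tau/2<|y'|<2\tau)}|e^r(U)|^2 .$$
By Fubini's theorem, $\int_\lambda^1p(\tau)^2\tau^n\,d\tau\le C$. Lemma 1 at scale $\tau r$ gives, on the fibers of $N^r$ over $|y'|=\tau$,
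$$|e^r(U)|+|E(Z)|\le Cp(\tau),\qquad|e^r(U)-\hat E(Z)|\le Crp(\tau).$$
Since $E(Z)$ is affine in $y_n$, its bound also holds on the fibers of $G_0$. Both fibers have length comparable to $\tau^2$. Their symmetric difference has length at most $C(r\tau^3+\varepsilon/r^2)\le C\lambda\tau^2$. Integration gives
$$\|\mathbf 1_{N^r}e^r(U)-\mathbf 1_{G_0}\hat E(Z)\|_{L^2(\lambda<|y'|<1)}\le C\lambda^{1/2}.$$

By (5.1), the norm of $e^r(U)$ over $B_{2\lambda}$ is at most $C\lambda^\beta$. Hence $\|Z\|_{A_\lambda}\le C\lambda^\beta$, and (2.2) yields
$$\|Z^{[\lambda]}\|_{B_{2\lambda}}+\|\mathbf 1_{N^r}e^r(U)-\mathbf 1_{G_0}\hat E(Z^{[\lambda]})\|_{L^2(|y'|<1)}\le C\lambda^\beta.\tag{5.2}$$

Let $\Phi$ be a smooth KL field supported over $B_1\setminus\{0\}$, with $\|\Phi\|=1$. Then $\Phi^{[\lambda]}$ is an admissible test field for $U$, and $e^r(\Phi^{[\lambda]})=e(\Phi^{[\lambda]})$. This strain vanishes over $B_\lambda$ and is affine in $y_n$. So its $L^2$ norm on $N^r\cup G_0$ is at most $C$. The equation for $U$ and (5.2) give
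$$|\langle Z^{[\lambda]},\Phi^{[\lambda]}\rangle|\le C\lambda^\beta .$$
The field $\Phi-\Phi^{[\lambda]}$ has bounded energy and is supported over $B_{2\lambda}$. So (5.2) also gives $|\langle Z^{[\lambda]},\Phi-\Phi^{[\lambda]}\rangle|\le C\lambda^\beta$.

Thus the $\mathcal E_0$-component of $Z^{[\lambda]}$, which is $Z^{[\lambda]}-Y(r)$, has norm at most $C\lambda^\beta$. Combining this with (5.2) proves the lemma. ∎

Let $T=S_{1/2}$. Applying Lemma 2 at scales $r$ and $r/2$ gives
$$\big|M(r)-\|Y(r)\|\big|\le C\eta(r)M(2r),\qquad\|Y(r/2)-TY(r)\|\le C\eta(r)M(2r),\tag{5.3}$$
where the second estimate requires $r/2\ge\sqrt\varepsilon$.

The errors $\eta$ decay geometrically away from both ends of the range of scales. As in Levinson's theorem for ODEs, this allows an iteration with no loss.

**Lemma 3.** Let $r_j=2^{-j}r$ and $g_j=2^{-js}(1+j)^m$. If $0\le I\le J$ and $r_J\ge\sqrt\varepsilon$, then
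$$M(r_J)\le Cg_JM(2r),\tag{5.4}$$
$$\|Y(r_J)-T^{J-I}Y(r_I)\|\le Cg_JM(2r)\big(r^\delta2^{-I\delta/2}+(\varepsilon/r_J^2)^\delta\big).\tag{5.5}$$

*Proof.* By (2.3), $\|T^j\|\le Cg_j$. For $i\le j\le J$ we have $g_{j-i}g_i\le(1+\min\{i,J-i\})^mg_j$. Hence
$$g_{j-i}\,g_i\,\eta(r_i)\le\theta_ig_j,\qquad\theta_i:=r^\delta2^{-i\delta}(1+i)^m+(\varepsilon/r_J^2)^\delta4^{-(J-i)\delta}(1+J-i)^m .$$
Also
$$Y(r_j)-T^{j-I}Y(r_I)=\sum_{i=I}^{j-1}T^{j-1-i}\big(Y(r_{i+1})-TY(r_i)\big).\tag{5.6}$$
Put $x_j=M(r_j)/g_j$ and $x_{-1}=M(2r)$. Then (5.3) and (5.6) with $I=0$ give
$$x_j\le Cx_{-1}+C\sum_{i=0}^j\theta_ix_{i-1}.$$
Since $\sum_{i\le J}\theta_i\le C$, the discrete Gronwall inequality gives (5.4). Inserting (5.4) into (5.6) bounds the left side of (5.5) by $Cg_JM(2r)\sum_{i=I}^J\theta_i$. This proves (5.5). ∎

**Remark.** The arguments of this section also apply to a solution $Z$ of $(\mathrm S_\varepsilon)$, with $G_\varepsilon$ and $\hat E(Z)$ in place of $N_\varepsilon$ and $e(u)$. The mid-surface field is then $Z$ itself, all test fields used above are KL fields, and interior regularity for $(\mathrm S_\varepsilon)$ replaces Lemma 1. In particular, (5.4) holds for such solutions.

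## 6. Proof of Theorem 2

Let $\mu(r)=r^s|\log r|^m$. In this section $r_j=2^{-j}r_*$, so $g_j\asymp\mu(r_j)$.

### 6.1 The upper bound

Comparison with an extension of $\varphi$ supported near $\partial\Omega$ gives $\|e(u_\varepsilon)\|_{L^2}\le C\|\varphi\|_{H^{1/2}}$. Normalize $\|\varphi\|_{H^{1/2}}=1$. By (5.4), $M(r)\le C\mu(r)$ for $\sqrt\varepsilon\le r\le8r_*$.

Lemma 1, at a scale comparable to $\rho$, now gives
$$|e(u_\varepsilon)|+\rho^2|\nabla e(u_\varepsilon)|\le C\mu(\rho).$$
Second derivatives of a vector field are linear combinations of first derivatives of its strain. Hence $|\nabla^2u_\varepsilon|\le C\mu(\rho)\rho^{-2}$.

On the mid-surface at $|x'|=r_*$, both $u_\varepsilon$ and $\nabla u_\varepsilon$ are bounded. This follows from Korn's inequality on $\Omega_\varepsilon\setminus\overline{N_\varepsilon(B_{r_*/2})}$ and interior estimates. Integrate inward along the mid-surface and then vertically. Since $s<0$, we obtain first $|\nabla u_\varepsilon|\le C\mu(\rho)/\rho$ and then $|u_\varepsilon|\le C\mu(\rho)$. This proves (a).

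### 6.2 The touching problem and the map $\Lambda$

Let $\mathcal V$ consist of the fields on $\Omega_0$ that are $H^1$ away from the origin and have strain in $L^2(\Omega_0)$. Let $\mathcal V_0$ be the subspace with zero trace on $\partial\Omega$. By Korn's inequality away from the origin, $\mathcal V_0$ is a Hilbert space in the energy norm. Let $u_0=u_0^\varphi\in\mathcal V$ be the energy minimizer with trace $\varphi$.

Restrictions of $C_c^\infty(\Omega)$ fields are dense in $\mathcal V_0$. Indeed, in the neck replace $\Phi\in\mathcal V_0$ by $\Phi-\chi_\tau*(\Phi-R)$. By (2.1) and the scaled Korn inequality, for a suitable rigid $R$ the energy of the change is at most $C$ times the energy of $\Phi$ over $B_{2\tau}$. This tends to zero with $\tau$. The new field is rigid near the origin, so it extends to an element of $H^1_0(\Omega)$.

By the energy bound and Korn's inequality, any sequence $u_\varepsilon$ with $\varepsilon\to0$ has a subsequence converging locally smoothly in $\Omega_0$. The strains, extended by zero, converge weakly in $L^2$. The limit lies in $\mathcal V$, has trace $\varphi$, and satisfies the weak equation for $C_c^\infty(\Omega)$ test fields. By density it equals $u_0$.

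Write $Y_\varepsilon(r)$ for the element $Y(r)$ associated with $u_\varepsilon$. It depends continuously on $u_\varepsilon$ near a fixed compact part of the mid-surface. Hence
$$Y_\varepsilon(r)\to Y_0(r)\qquad(\varepsilon\to0,\ r\text{ fixed}).\tag{6.1}$$

By (5.3) and (5.4),
$$\|Y_0(r_{j+1})-TY_0(r_j)\|\le Cr_j^\delta\mu(r_j)\|\varphi\|_{H^{1/2}} .$$
Let $P$ be the projection onto $H_1$ along $H_2$. By (2.3), the sequence $S_{r_j}^{-1}PY_0(r_j)$ has increments $O(r_j^\delta|\log r_j|^{2m})$. It therefore has a limit $\ell(\varphi)\in H_1$, which is bounded and linear in $\varphi$, and
$$PY_0(r_j)=S_{r_j}\ell(\varphi)+o(r_j^s).$$
By (5.6) and the bound on $H_2$ in (2.3), $(1-P)Y_0(r_j)=o(r_j^s)$. Define
$$\Lambda\varphi=\Pi\,\ell(\varphi).$$

We claim that, for fixed $\varphi$,
$$\big\|Y_\varepsilon(r_J)-|\log r_J|^mS_{r_J}\Lambda\varphi\big\|\le\big(o(1)+C(\varepsilon/r_J^2)^\delta\big)\mu(r_J)\tag{6.2}$$
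as $J\to\infty$, uniformly for $0\le\varepsilon\le r_J^2$. For $\varepsilon=0$ this follows from (2.4). For $\varepsilon>0$, apply (5.5) to both $u_\varepsilon$ and $u_0$:
$$\|Y_\varepsilon(r_J)-Y_0(r_J)\|\le Cg_J\big(\|Y_\varepsilon(r_I)-Y_0(r_I)\|+2^{-I\delta/2}+(\varepsilon/r_J^2)^\delta\big).$$
Choose $I$ large and then use (6.1). This proves (6.2).

### 6.3 Surjectivity of $\Lambda$

In this subsection $\varepsilon=0$.

**Step 1: local solutions.** Let $Z\in H_1$. We construct solutions over $B_{4r}$ whose rescalings $U_r$ satisfy
$$\mathbf 1_{N^r}e^r(U_r)\to\mathbf 1_{G_0}\hat E(Z)\quad\text{in }L^2(|y'|<4)\quad\text{as }r\to0.\tag{6.3}$$

Fix a small $\lambda$. The field $Z^{[\lambda]}$ is smooth. Put $\hat E=\hat E(Z^{[\lambda]})$ and
$$V_r=Z^{[\lambda]}+\int_0^{y_n}\big(2r\hat E_{\alpha n},\ r^2\hat E_{nn}\big)\,dy_n .$$
Then $e^r(V_r)=\hat E+O(r)$. By the Lax–Milgram theorem there is a finite-energy field $W_r$, vanishing for $|y'|\ge4$, such that $V_r-W_r$ is a rescaled solution over $B_4$. It satisfies
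$$\|e^r(W_r)\|_{L^2}^2=\int_{N^r}\mathbf Ce^r(V_r):e^r(W_r).\tag{6.4}$$
In particular $e^r(W_r)$ is bounded in $L^2$.

Pass to a subsequence. Then $\mathbf 1_{N^r}e^r(W_r)$ converges weakly in $L^2$, and by Korn's inequality $W_r\rightharpoonup W$ in $H^1_{\rm loc}(G_0)$. The limit $W$ is a KL field vanishing for $|y'|\ge4$. Its strain $E(W)$ is the tangential block of the weak limit, so $\|W\|_{B_4}\le\liminf\|e^r(W_r)\|_{L^2}$.

Since $(\mathbf C\hat E)_{in}=0$ and $Z$ solves $(\mathrm S_0)$, the right side of (6.4) tends to
$$\langle Z^{[\lambda]},W\rangle_{B_4}=\langle Z^{[\lambda]}-Z,W\rangle_{B_4}.$$
Hence $\limsup_{r\to0}\|e^r(W_r)\|_{L^2}\le\|Z^{[\lambda]}-Z\|$. Letting $\lambda\to0$ sufficiently slowly with $r$ gives (6.3).

**Step 2: approximation by global solutions.** Let $u$ be a solution over $B_{4r}$. We show that $e(u)$ lies in the closure of $\{e(u_0^\varphi)\}_\varphi$ in $L^2(N_0(B_{2r}))$. This is the Lax–Malgrange duality argument. Unique continuation is also used for the lower bound in [12].

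Let $F\in L^2(N_0(B_{2r}))$ satisfy $\int F:e(u_0^\varphi)=0$ for all $\varphi$. Define $\psi\in\mathcal V_0$ by
$$\int\mathbf Ce(\psi):e(\Phi)=\int F:e(\Phi)\qquad(\Phi\in\mathcal V_0).$$
Both sides vanish for $\Phi=u_0^\varphi$, so the identity holds for all $\Phi\in\mathcal V$. Therefore $\psi$, extended by zero outside $\Omega$, solves the homogeneous system in the complement of
$$\overline{D_+}\cup\overline{D_-}\cup\overline{N_0(B_{2r})}.$$
For small $r$ this compact set equals $\overline{D_+}\cup\overline{D_-}\cup(\overline{B_{2r}}\times[-r,r])$. It is star-shaped about $0$, so its complement is connected. Solutions of a constant-coefficient elliptic system are analytic, so $\psi=0$ in this complement.

Thus $\psi$ is an admissible test field for $u$. Take $\Phi$ to be $u$, cut off outside $B_{3r}$. Then
$$\int F:e(u)=\int\mathbf Ce(\psi):e(u)=0 .$$
The Hahn–Banach theorem proves the claim.

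**Step 3: conclusion.** Let $r=r_i\to0$. By Steps 1 and 2 and Lemma 2, there are loads $\varphi_r$ whose solutions satisfy $Y_0(r)\to Z$ and $M(2r)\le C$. Apply (5.5) with base scale $r$ and $I=0$:
$$\sup_J\,g_J^{-1}\|Y_0(2^{-J}r)-T^JZ\|\to0\qquad(r\to0).$$
For fixed $r$ let $J\to\infty$, and use (6.2) and (2.4). Since $2^{Js}T^J$ is uniformly invertible on $\mathcal X$, we obtain
$$S_r\Lambda\varphi_r\to\Pi Z\qquad(r\to0).$$
Apply this to finitely many $Z$ whose images $\Pi Z$ form a basis of $\mathcal X$. For small $r$ the map $S_r\Lambda$ is then onto $\mathcal X$. Hence so is $\Lambda$.

### 6.4 The profiles $Z^\varepsilon$

By scaling it suffices to treat $(\mathrm S_1)$, since we may then set
$$Z^\varepsilon=S_{1/\sqrt\varepsilon}\big((S_{\sqrt\varepsilon}Z)^1\big).\tag{6.5}$$

*Uniqueness.* Let $W$ solve $(\mathrm S_1)$ on $\mathbb R^d$ with $E(W)=O(|x'|^{s-\delta'})$. We may assume $s-\delta'>-\frac{n+1}2$. The field $S_{1/\sqrt\varepsilon}W$ solves $(\mathrm S_\varepsilon)$ and has $M(2r_*)\le C\varepsilon^{-(s-\delta')/2}$. By the Remark in Section 5, for each fixed $L\ge1$,
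$$\|\hat E(W)\|_{L^2(G_1(B_L))}\le C_L\,\mu(\sqrt\varepsilon)\,\varepsilon^{-(s-\delta')/2}.$$
The right side tends to zero with $\varepsilon$. Hence $W$ is rigid.

*Existence.* Fix $\varphi$ and take any sequence $\varepsilon\to0$. Along a subsequence,
$$\varepsilon^{-s/2}S_{\sqrt\varepsilon}\Lambda\varphi\to Z\in\mathcal X .$$
Let $U_\varepsilon=S_{\sqrt\varepsilon}u_\varepsilon/\mu(\sqrt\varepsilon)$. Apply (a) and Lemma 1 on balls. Along a further subsequence, the mid-surface fields of $U_\varepsilon$, minus rigid motions, converge locally smoothly to a KL field $W$, and
$$e^{\sqrt\varepsilon}(U_\varepsilon)-\hat E(W)\to0\quad\text{uniformly on each }N^{\sqrt\varepsilon}(B_L).\tag{6.6}$$
Testing with compactly supported KL fields shows that $W$ solves $(\mathrm S_1)$. By (a), $|E(W)|\le C(1+|y'|)^s$ on $G_1$.

For $L\ge1$ choose $r_J\in[L\sqrt\varepsilon,2L\sqrt\varepsilon)$. Divide the estimates of Lemma 2 and (6.2) by $\mu(\sqrt\varepsilon)$ and pass to the limit. This gives
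$$\|S_L(W-Z)\|\le CL^{s-2\delta}.$$
By interior regularity, the strains of $S_LW$ and $S_LZ$ are $O(L^s)$ in $C^1(G_0(A_{1/2}))$. Interpolation gives $E(W)-E(Z)=O(|y'|^{s-\delta'})$ for some $\delta'>0$. Thus $W=Z^1$.

Every $Z\in\mathcal X$ arises in this way. Indeed, $\Lambda$ is onto, and $r^{-s}S_r$ tends to the identity along a sequence $r\to0$. By uniqueness, the map $Z\mapsto Z^1$ is linear. It is injective because $r^{-s}S_r$ is a bounded group on $\mathcal X$.

### 6.5 The asymptotic formula and the lower bounds

It suffices to prove (1.2) along a subsequence of any sequence $(\varepsilon,x)$ with $\rho\to0$.

If $|x'|/\sqrt\varepsilon$ stays bounded, then (1.2) follows from (6.5), (6.6) and the linearity of $Z\mapsto Z^1$.

If $|x'|/\sqrt\varepsilon\to\infty$, choose $r=r_J$ with $|x'|/r\in[\frac14,\frac12)$. By Lemma 2 and (6.2), the difference
$$e^r(S_ru_\varepsilon)-|\log r|^m\hat E(S_r\Lambda\varphi)$$
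is $o(\mu(r))$ in $L^2(N^r(\frac18<|y'|<1))$. By Lemma 1 it is $O(\mu(r))$ in $C^1$ there. So it is $o(\mu(r))$ uniformly. Finally, (6.5) gives
$$E\big((\Lambda\varphi)^\varepsilon\big)(x)-E(\Lambda\varphi)(x)=O\big(\rho^s(\sqrt\varepsilon/\rho)^{\delta'}\big).$$
This proves (b).

For (c), suppose $\Lambda\varphi\neq0$. Then every subsequential limit $Z$ in §6.4 is nonzero, so $E(Z^1)\ne0$. Hence (6.6) gives the lower bound for the strain.

The elements of $\mathcal X$ with affine deflection form a subspace invariant under the bounded group $r^{-s}S_r$. If $\Lambda\varphi$ lies outside this subspace, so does every limit $Z$. The coefficient of $y_n$ in $E(Z^1)-E(Z)$ shows that the deflections satisfy
$$D^2(w_{Z^1}-w_Z)=O(|y'|^{s-2-\delta'}).$$
On the other hand, $|y'|^{2-s}D^2w_Z$ does not tend to zero at infinity, because $r^{-s}S_rZ\to Z$ along a sequence $r\to\infty$. So $w_{Z^1}$ is not affine.

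Let $w_\varepsilon(y')$ be the last component of $U_\varepsilon$ on the mid-surface. Modulo affine functions, $w_\varepsilon\to w_{Z^1}$. Hence on a sufficiently large fixed ball, the sup norms of $w_\varepsilon$ and $\nabla w_\varepsilon$ are bounded below. Since
$$|w_\varepsilon|\le\frac{\|u_\varepsilon\|_\infty}{\mu(\sqrt\varepsilon)},\qquad|\nabla w_\varepsilon|\le\frac{C\sqrt\varepsilon\,\|\nabla u_\varepsilon\|_\infty}{\mu(\sqrt\varepsilon)},$$
the remaining lower bounds follow. The matching upper bounds are in (a). ∎

## 7. Proof of Theorem 3

After a dilation, $h=r^2$ and $K=\kappa I$, where $(r,\vartheta)$ are polar coordinates in $\mathbb R^2$. Put
$$a=1-\nu\in(\tfrac12,2),\qquad b=1+\nu\in(0,\tfrac32),\qquad\gamma=12\kappa^2ab\in[0,12).$$
Up to a positive factor, $Q(E)=a|E|^2+\nu(\operatorname{tr}E)^2$.

### 7.1 The characteristic determinant

In each angular mode, $(\mathrm S_0)$ is an Euler system of ODEs. By conjugation it suffices to treat $k\ge0$. Substitute
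$$v=r^{t-1}(Ue_r-iVe_\vartheta)e^{ik\vartheta},\qquad w=Wr^{t-2}e^{ik\vartheta}.$$
The strain has degree $\sigma=t-2$, so we need the roots with $\operatorname{Re}t>0$.

Omitting powers of $r$ and angular factors, the components $(rr,\vartheta\vartheta,2r\vartheta)$ are
$$\Gamma:\quad\big((t-1)U-\kappa W,\ \ U+kV-\kappa W,\ \ (t-2)V-kU\big),$$
$$D^2w:\quad W\big((t-2)(t-3),\ \ t-2-k^2,\ \ -2k(t-3)\big).$$
To obtain the equations, test with a radial cutoff times the same ansatz, with $t$ replaced by $-t$ and the angular factors conjugated. Apart from the cutoff, the integrand is a multiple of $dr/r$, so terms with derivatives of the cutoff integrate to zero.

With $z=t^2$, set
$$\Delta_k=(z-(k-2)^2)(z-(k+2)^2),$$
$$P_k=\Delta_k+2b(z+3k^2-4),\qquad B_k=\Delta_k+6a(5k^2+4-z).$$
The resulting matrix acting on $(U,V,W)$ is
$$\begin{pmatrix}2a+\frac a2k^2-z&k(2a-\frac b2t)&\kappa bt\\ k(2a+\frac b2t)&k^2+\frac a2(4-z)&-\kappa bk\\ -\kappa bt&-\kappa bk&2b\kappa^2+\frac1{12}B_k\end{pmatrix}.$$
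Its upper left $2\times2$ minor is $\frac a2P_k$. Its determinant is
$$\tfrac a2P_k\big(2b\kappa^2+\tfrac1{12}B_k\big)-\tfrac a2\kappa^2b^2\big(\Delta_k+4(z+3k^2-4)\big)=\tfrac a{24}F_k,$$
where
$$F_k=P_kB_k+\gamma\Delta_k .$$
A simple root gives one solution and no logarithm. Since $(\operatorname{Re}t)^2\ge\operatorname{Re}z$, it suffices to locate the roots $z$ of least real part.

### 7.2 Location of the roots

**Mode $0$.** Here
$$F_0=(z-4)^2\big[(z-2a)(z-4-6a)+\gamma\big].$$
The radicand in the definition of $z_0$ exceeds $(1-2\nu)^2$. So the bracket has two distinct positive roots, and the smaller one is $z_0$.

**Mode $1$.** Here
$$F_1=(z-1)(z-9)\big[(z-7+2\nu)(z-7+6\nu)+\gamma\big].$$
The simple root $t=1$ gives a translation, which has zero strain. All roots $z\neq1$ have $\operatorname{Re}z>4$.

**Modes $k\ge2$.** We claim that in the half-plane $\operatorname{Re}z\le\frac32b$ the only root is $z_2$, and that it is a simple root of $F_2$. Note that $\frac32b<\frac94$.

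The roots of $P_k$ are
$$p_\pm=k^2+4-b\pm\sqrt{8ak^2+b^2}.$$
They are positive, so $\Delta_k(p_\pm)=-2b(p_\pm+3k^2-4)<0$. Hence $p_->(k-2)^2$ and $|\Delta_k(p_\pm)|\le16k^2$. Also $p_+-p_->4k$ and $p_+>4k+\frac94$. Therefore
$$\frac{F_k}{P_k}=B_k+\gamma\Big(1+\frac{c_-}{z-p_-}+\frac{c_+}{z-p_+}\Big),\qquad c_->0,\quad|c_+|\le4k .$$
For nonreal $z$ with $\operatorname{Re}z\le\frac94$,
$$\frac{\operatorname{Im}(F_k/P_k)}{\operatorname{Im}z}\le2\operatorname{Re}z-(2k^2+8+6a)+\frac{12\cdot4k}{(4k)^2}<0 .$$
The same bound holds for the derivative of $F_k/P_k$ at real points $z\le\frac94$ other than $p_-$. So all roots in the half-plane are real.

Now let $x\le\frac32b$ be real. Then $B_2(x)\ge x^2-19x+72>0$. For $k\ge3$ we have $\Delta_k(x)\ge-30$, and hence $B_k(x)>100$. There are three cases.

- If $x\le(k-2)^2$, then $\Delta_k\ge0$ and $P_k>0$, so $F_k>0$. This settles all $k\ge4$.
- If $k=3$ and $1<x\le\frac32b$, then $P_3\ge48b-24(x-1)\ge8x+24>32$. So $F_3>3200-360>0$.
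- If $k=2$, then $P_2(\frac32b)=b(\frac{21}4b-8)<0$, so $p_-<\frac32b$. We have $F_2(0)>0$, $F_2(p_-)\le0$, and $F_2<0$ on $(p_-,\frac32b]$. For $\gamma>0$, monotonicity of $F_2/P_2$ gives exactly one root, which is simple and lies in $(0,p_-)$. For $\gamma=0$ the only root is the simple root $p_-$.

This proves the claim. The polynomial $F_2$ is the quartic in Theorem 3. Thus $s=t_*-2$ and $m=0$. The space $\mathcal X$ is spanned by the solutions in mode $0$, in modes $\pm2$, or in all three, according to which of $z_0$ and $z_2$ attains the minimum.

Finally let $\kappa\ne0$, and suppose that a leading null vector has $W=0$. Then the upper left minor vanishes, so $P_k=0$. Since $F_k=0$ and $\gamma>0$, also $\Delta_k=0$. This forces $z=4-3k^2\in\{4,-8\}$, which is impossible.

Hence every nonzero element of $\mathcal X$ has a deflection that is, modulo affine functions, nonzero and homogeneous of negative degree. It is therefore not affine, and Theorem 2(c) completes the proof. ∎

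## 8. The insulated conductivity problem

Now let $u_\varepsilon$ be scalar and harmonic in $\Omega_\varepsilon$, with zero Neumann data on the inclusions and trace $\varphi$ on $\partial\Omega$. Following [8], let $\lambda_1$ be the first nonzero eigenvalue of
$$-\operatorname{div}_{\mathbb S^{n-2}}(h\nabla Y)=\lambda hY,$$
and let $\alpha$ be the positive root of $\alpha^2+(n-1)\alpha=\lambda_1$. By [8, Lemma 5.1], $\lambda_1\le n-2$, so $\alpha<1$.

**Theorem 4.** There is a bounded linear map $\varphi\mapsto Y_\varphi$ from $H^{1/2}(\partial\Omega)$ onto the $\lambda_1$-eigenspace such that, uniformly in the neck as $\rho\to0$,
$$\nabla u_\varepsilon(x)=\varepsilon^{(\alpha-1)/2}\big(\nabla V_\varphi(x'/\sqrt\varepsilon),\,0\big)+o(\rho^{\alpha-1}).$$
Here $V_\varphi$ is the solution of $\operatorname{div}((1+h)\nabla V)=0$ on $\mathbb R^{n-1}$, unique up to a constant, such that
$$\nabla\big(V-|y'|^\alpha Y_\varphi(y'/|y'|)\big)=O(|y'|^{\alpha-1-\delta'})$$
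at infinity for some $\delta'>0$. In particular, for every geometry of §1.1, the rate $\varepsilon^{(\alpha-1)/2}$ is attained whenever $Y_\varphi\ne0$.

*Proof.* Sections 2 and 4–6 apply with the following substitutions.

- Strain, rigid motions and Korn's inequality become gradient, constants and Poincaré's inequality.
- KL fields become functions $Z(x')$, with $\hat E(Z)=(\nabla Z,0)$. The system $(\mathrm S_\varepsilon)$ becomes $\operatorname{div}((\varepsilon+h)\nabla Z)=0$.
- The scaling is $S_ru(y)=r^{-1}u(ry',r^2y_n)$, with $e^r(U)=(\nabla'U,r^{-1}\partial_nU)$.
- No correction terms are needed: $\chi*U=\chi U$, $\mathcal DU=XU$ and $V_r=Z^{[\lambda]}$.

Identity (4.3) holds because $\partial_nXU=X\partial_nU+b_1\partial_nU$. Separation of variables, as in [8, Lemma 2.2], replaces Section 3. It gives $s=\alpha-1$ and $m=0$, and identifies $\mathcal X$ with the functions $|x'|^\alpha Y$, where $Y$ lies in the $\lambda_1$-eigenspace. Formulas (1.2) and (6.5) then give the stated expansion. ∎
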